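\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Schauder estimates for general L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
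We prove Schauder estimates in generalized H\"older spaces for integrodifferential operators with jump kernel $a(x,h)\nu(dh)$. The symmetric L\'evy measure $\nu$ is subject to no scaling condition and no upper bound. We show that every Schauder estimate of positive order for the frozen operators passes without loss to Dini continuous coefficients. Neither the Dini condition nor the positivity of the order can be dropped. If the symbol of $\nu$ is only known to be at least $|\xi|^\alpha$, then solutions gain the modulus $r^\alpha\log^{1-\alpha/2}(1/r)$, and the logarithm is sharp. For radially decreasing kernels of any order in dimension $d\ge2$, we determine exactly for which moduli of continuity the estimate holds.
\end{abstract}

\maketitle

\section{Introduction}

A Schauder estimate says that the solution of an elliptic equation is smoother than the right-hand side by the order of the operator, provided the coefficients are as regular as the right-hand side. For integrodifferential operators with kernels comparable to $|h|^{-d-\alpha}$ it reads
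\[
\|u\|_{C^{\alpha+\beta}}\le C\big(\|u\|_{C^0}+\|\cL u\|_{C^\beta}\big),
\]
see Bass \cite{Bas09}. Integer orders and Dini continuity are treated in \cite{DK13,DJZ17}. Bae and Kassmann \cite{BK15} replace the two exponents by functions. They consider kernels comparable to $|h|^{-d}\vp(|h|)^{-1}$ with $\psi$-continuous coefficients and prove an estimate in $C^{\vp\psi}$. They assume that $\vp$ comes from a Bernstein function and scales with exponents in $(0,2)$, that $\psi$ scales with exponents in $(0,1)$, and that the indices of $\vp$, $\psi$ and $\vp\psi$ satisfy further restrictions.

Later work covers fully nonlinear equations \cite{KL20}, measures with a scaling function \cite{MX18,Xu18}, singular measures and drifts \cite{LZ19,HWW20,FR23,LZ26}, and kernels of low singularity \cite{HZ23}. For translation invariant operators, K\"uhn \cite{Kuh18} derives Schauder estimates from gradient estimates for the semigroup, which are available under two-sided bounds on the symbol \cite{SSW12}. As far as we know, the existing estimates of this form for variable coefficients require an upper bound on the kernel that matches, or nearly matches, the lower one. Such a bound makes it possible to control the error in freezing the coefficients by the H\"older norm of $u$.

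The aim of this article is to remove the upper bound and the scaling conditions, and to find out what regularity then remains.

Let us introduce the function spaces. We write $\|\cdot\|$ for the supremum norm and $\delta_hu=u(\cdot+h)-u$. Throughout, $\psi$ is a \emph{modulus}, that is, a continuous concave function on $[0,\infty)$ with $\psi(0)=0$ and $\psi=1$ on $[1,\infty)$. For a positive function $\omega$ on $(0,1]$ we set
\[
[f]_\psi=\sup_{h\ne0}\frac{\|\delta_hf\|}{\psi(|h|)},\qquad
\|f\|_{C^\psi}=\|f\|+[f]_\psi,\qquad
\|u\|_{\cC^\omega}=\|u\|+\sup_{0<|h|\le1}\frac{\|\delta_h^4u\|}{\omega(|h|)}.
\]
As in \cite{BK15}, $m_\omega$ is the supremum of all $\alpha$ for which $\omega(r)r^{-\alpha}$ is almost increasing, $M_\omega$ is the infimum of all $\alpha$ for which it is almost decreasing, and $I_\omega=[m_\omega,M_\omega]$. If $I_\omega\subset(0,1)\cup(1,2)\cup(2,3)$, then $\cC^\omega$ is the space $C^\omega$ of \cite{BK15}.

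Next we define the operators. Let $\nu$ be a symmetric measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|h|^2)\,\nu(dh)<\infty$, and let $\Psi(\xi)=\int(1-\cos\xi\cdot h)\,\nu(dh)$ be its symbol. Fix $\Lambda>1$. A \emph{coefficient} is a measurable function $a$ with
\begin{equation}\label{eq:a}
\Lambda^{-1}\le a(x,h)\le\Lambda,\qquad |a(x,h)-a(y,h)|\le\Lambda\psi(|x-y|).
\end{equation}
Unless stated otherwise, $a$ is even in $h$ and $D_h=\frac12(\delta_h+\delta_{-h})$. We set
\[
\cL u(x)=\int D_hu(x)\,a(x,h)\,\nu(dh),\qquad [u]_\nu=\sup_x\int|D_hu(x)|\,\nu(dh).
\]
The domain $\cD$ consists of the bounded continuous functions with $[u]_\nu<\infty$. The frozen operator $\cL_{x_0}$ has the coefficient $a(x_0,h)$. The estimate under study is
\begin{equation}\label{S}\tag{S}
\|u\|_{\cC^{\vp\psi}}\le C\big(\|u\|+\|\cL u\|_{C^\psi}\big)\qquad\text{for all $u\in\cD$ with $\cL u\in C^\psi$.}
\end{equation}

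We begin with translation invariant operators. Let $\vp_0$ be a positive nondecreasing function on $(0,1]$ such that $\vp_0(r)/r^2$ is nonincreasing and $m_{\vp_0}>0$. Put
\[
\vp_1(r)=\ell(r)\,\vp_0\Big(\frac r{\sqrt{\ell(r)}}\Big),\qquad \ell(r)=\log(e/r).
\]
If $\vp_0(r)=r^\alpha$, then $\vp_1(r)=r^\alpha\ell(r)^{1-\alpha/2}$.

\begin{theorem}\label{t:const}
Assume that $a$ does not depend on $x$.
\begin{enumerate}[\upshape(i)]
\item If $\int_{|h|\le r}(e\cdot h)^2\nu(dh)\ge r^2/\vp_0(r)$ for all unit vectors $e$ and all small $r$, then \eqref{S} holds with $\vp=\vp_0$.
\item If $\Psi(\xi)\ge1/\vp_0(1/|\xi|)$ for all large $|\xi|$, then \eqref{S} holds with $\vp=\vp_1$.
\end{enumerate}
The constant depends only on $d,\Lambda,\nu,\vp_0,\psi$.
\end{theorem}

Our main result transfers any such estimate to variable coefficients.

\begin{theorem}\label{t:main}
Let $\nu$ be any symmetric L\'evy measure, let $I_\vp\subset(0,2]$, and assume the Dini condition $\int_0^1\psi(r)\,dr/r<\infty$. If \eqref{S} holds for all frozen operators $\cL_{x_0}$ with one constant $C_1$, then it holds for $\cL$ with a constant depending only on $d,\Lambda,\nu,\vp,\psi,C_1$. In particular, both parts of Theorem~\ref{t:const} hold for Dini continuous coefficients.
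\end{theorem}

Here $\cL$ need not even be defined on $\cC^{\vp\psi}$. For instance, let $\nu$ be a sum of stable measures of orders $\alpha_1,\dots,\alpha_d$ on the coordinate axes. Then \eqref{S} holds with $\vp(r)=r^{\min\alpha_i}$ for every Dini modulus, however far apart the $\alpha_i$ are.

For radial kernels no assumption on the order is needed. To include the operators of \cite{BK15}, we also consider coefficients that are not even, with one of the choices
\begin{align}
D_hu&=\delta_hu, & \Omega(r)&=\int_{|h|\le1}\Big(\frac{|h|}r\wedge1\Big)\nu(dh),\label{eq:form2}\\
D_hu&=\delta_hu-\nabla u\cdot h\,\1_{\{|h|\le1\}}, & \Omega(r)&=\int_{|h|\le1}\Big(\frac{|h|}r\wedge\frac{|h|^2}{r^2}\Big)\nu(dh).\label{eq:form3}
\end{align}
In case \eqref{eq:form3}, elements of $\cD$ are also required to have a bounded continuous gradient.

\begin{theorem}\label{t:radial}
Let $\nu(dh)=J(|h|)\,dh$ have infinite mass, where $J$ is nonincreasing. Define $\vp$ by $1/\vp(r)=\int(1\wedge|h|^2/r^2)\,\nu(dh)$.
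\begin{enumerate}[\upshape(i)]
\item If
\begin{equation}\label{eq:dini}
\int_0^1\psi(r)\,\frac{d\vp(r)}{\vp(r)}<\infty,
\end{equation}
then $\cC^{\vp\psi}\subset\cD$, and \eqref{S} holds for all even coefficients with $C=C(d,\Lambda,\nu,\psi)$.
\item If $d\ge2$ and \eqref{eq:dini} fails, then there is no such constant.
\item In the cases \eqref{eq:form2} and \eqref{eq:form3}, the conclusion of \textup{(i)} holds for all coefficients, even or not, provided $\int_0^1\vp(r)\psi(r)\Omega(r)\,dr/r<\infty$.
\end{enumerate}
\end{theorem}

Some comments are in order. Condition \eqref{eq:dini} follows from the Dini condition and is equivalent to it if $m_\vp>0$. Hence the Dini condition in Theorem~\ref{t:main} cannot be weakened. For $J(r)=r^{-d}\1_{\{r\le1\}}$ we have $\vp\asymp1/\ell$, and \eqref{eq:dini} allows $\psi(r)\asymp(\log\log(1/r))^{-2}$.

Part (iii) contains the main theorem of Bae and Kassmann \cite[Theorem 1.2]{BK15}. Indeed, their $\vp$ is comparable to ours and their $\psi$ is comparable to a modulus with $m_\psi>0$. If $M_\vp<1$, they use \eqref{eq:form2}, and $\Omega\le C/\vp$. If $M_\vp\ge1$, they use \eqref{eq:form3}, and $\Omega(r)\le C_\eps r^{-M_\vp-\eps}$. Their assumption $M_\vp<m_{\vp\psi}$ then gives our integrability condition. In particular, their symmetry assumption in the case $1\in I_\vp$ is not needed for the a priori estimate.

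For H\"older continuous coefficients the equation can be solved with no assumption on $\nu$ at all.

\begin{theorem}\label{t:any}
Let $\nu$ be any symmetric L\'evy measure and $\psi(r)\le Cr^\beta$ for some $\beta>0$. For every $f\in C^\psi$ there is a unique $u\in\cD$ with $u-\cL u=f$, and
\[
\|u\|_{C^\psi}+[u]_\nu\le C\|f\|_{C^\psi}.
\]
The constant depends on $\nu$ only through an upper bound for $\int(1\wedge|h|^2)\,\nu(dh)$.
\end{theorem}

It is natural to ask whether the logarithm in Theorem~\ref{t:const}(ii) and the assumption $m_\vp>0$ in Theorem~\ref{t:main} can be removed. The answer to both questions is no.

\begin{theorem}\label{t:sharp}
\begin{enumerate}[\upshape(i)]
\item Let $d\ge1$ and $I_{\vp_0}\subset(0,2)$. There is a measure $\nu$ as in Theorem~\ref{t:const}\textup{(ii)} such that, for $a\equiv1$, \eqref{S} fails for every $\psi$ and every $\vp$ with $\vp(r)=o(\vp_1(r))$ as $r\to0$.
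\item Let $d=3$, $\Lambda=2$ and $m_\psi>0$. There are a measure $\nu$ and a nondecreasing $\vp$, with $\vp(0+)=0$ and $\vp(r)/r^2$ nonincreasing, such that \eqref{S} holds uniformly for all coefficients independent of $x$, but fails for some coefficient that is Lipschitz continuous in $x$.
\end{enumerate}
\end{theorem}

We do not know whether Theorem~\ref{t:any} holds for all Dini moduli. Our estimates are global and concern kernels comparable to one fixed measure. They do not contain the interior estimates of \cite{FR23}, where the singular directions may move, or the estimates with drift of \cite{LZ26}. In the $L^p$ theory of stable-like operators the sharp condition is square-Dini rather than Dini \cite{DJK26}.

The main new step is Proposition~\ref{p:key}. For a function $v$ with frequencies at most $R$, it bounds $[v]_\nu$ by $\log R$ times $\|\cL v\|$, up to error terms, whatever $\nu$ is. For constant coefficients such a bound is suggested by the $L^p$ multiplier theorem of Ba\~nuelos and Bogdan \cite{BB07}. We prove it through the growth of entropy, an idea used for harmonic functions of random walks in \cite{BDKY15}. We also use the splitting of the generator from \cite{Bas09}, and Littlewood--Paley commutators as in \cite{LZ19,LZ26}. Lemma~\ref{l:max} plays the role of the frequency localized maximum principles of \cite{WZ11,CR26}.

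The article is organized as follows. Section~\ref{s:spaces} collects facts on the function spaces. Section~\ref{s:const} contains the semigroup estimates and the proof of Theorem~\ref{t:const}. Variable coefficients are treated in Section~\ref{s:var}. The counterexamples are constructed in Section~\ref{s:opt}.

\section{Generalized H\"older spaces}\label{s:spaces}

The letters $c,C$ denote positive constants that may change from line to line. We write $C_b^\infty$ for the smooth functions all of whose derivatives, including the function itself, are bounded. The \emph{spectrum} of a function is the support of its Fourier transform.

Fix a radial Schwartz function $\rho$ with $\hat\rho=1$ for $|\xi|\le1$ and $\hat\rho=0$ for $|\xi|\ge2$. Put
\[
\rho_R=R^d\rho(R\,\cdot),\qquad S_Ru=\rho_R*u,\qquad \kappa_j=\rho_{2^{j+1}}-\rho_{2^j},\qquad u_j=\kappa_j*u.
\]
Let $\cX_R$ be the space of bounded real functions with spectrum in $\{R/2\le|\xi|\le8R\}$. We use Bernstein's inequalities without comment: $\|\nabla^kw\|\le CR^k\|w\|$ if the spectrum lies in $\{|\xi|\le8R\}$, and $R\|w\|\le C\|\nabla w\|$ if $w\in\cX_R$.

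By concavity, $\psi$ is subadditive and $(1\wedge s/r)\psi(r)\le\psi(s)\le(1+s/r)\psi(r)$. Hence
\begin{equation}\label{eq:interp}
\|g\|_{C^\psi}\le\frac3{\psi(r)}\big(\|g\|+r\|\nabla g\|\big).
\end{equation}
For a finite signed measure $k$ let $\|k\|_1$ be its total variation and $\la k\ra=\int\psi(|y|)\,|k|(dy)$. Then
\[
\la k*k'\ra\le\la k\ra\|k'\|_1+\|k\|_1\la k'\ra,\qquad\la\rho_R\ra\le C\psi(1/R).
\]
If $k$ has total mass zero, then $\|k*f\|\le\la k\ra[f]_\psi$.

The next lemma is a form of the theorems of Jackson and Bernstein, cf.\ \cite{BS56}.

\begin{lemma}\label{l:jackson}
Let $\omega$ be almost increasing with $M_\omega<4$, and let $u$ be bounded and continuous. Then $\|u-S_Ru\|\le C\omega(1/R)\|u\|_{\cC^\omega}$ for $R\ge1$, and
\[
\|u\|_{\cC^\omega}\asymp\|u\|+\sup_{j\ge0}\frac{\|u-S_{2^j}u\|}{\omega(2^{-j})}.
\]
If $m_\omega>0$, one may replace $u-S_{2^j}u$ by $u_j$.
\end{lemma}

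\begin{proof}
The function $g=u-\int\delta_y^4u\,\rho_{R/2}(y)\,dy$ has spectrum in $\{|\xi|\le R\}$. Thus $S_Rg=g$ and $\|u-S_Ru\|\le C\|u-g\|$. The first claim follows from $\|\delta_y^4u\|\le C(1+R|y|)^4\omega(1/R)\|u\|_{\cC^\omega}$. Conversely, for $2^{-j-1}<|h|\le2^{-j}$,
\[
\|\delta_h^4u\|\le16\|u-S_{2^j}u\|+C|h|^4\Big(\|u\|+\sum_{i<j}2^{4i}\|u_i\|\Big),
\]
and $\sum_{i<j}2^{4i}\omega(2^{-i})\le C2^{4j}\omega(2^{-j})$. The last claim follows from $u-S_{2^j}u=\sum_{i\ge j}u_i$.
\end{proof}

If $I_\omega\subset(k,k+1)$ with $k\le2$, the condition $\|u_j\|\le C\omega(2^{-j})$ also characterizes the space $C^\omega$ of \cite{BK15}, by Taylor's formula and the same summation. This gives the identification stated in the introduction.

\section{The translation invariant case}\label{s:const}

\subsection{Semigroup of a symmetric L\'evy process}

Let $\mu$ be a symmetric L\'evy measure and $b$ a bounded even function. We set
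\[
\cA_bf=\int D_hf\,b(h)\,\mu(dh),\qquad\Gamma(f,g)=\int\delta_hf\,\delta_hg\,\mu(dh),\qquad\Gamma(f)=\Gamma(f,f).
\]
Let $(Q_t)$ be the convolution semigroup generated by $\cA=\cA_1$. Note that
\begin{equation}\label{eq:product}
\cA(fg)=f\cA g+g\cA f+\Gamma(f,g).
\end{equation}
The first lemma holds for variable coefficients and for all three choices of $D_h$.

\begin{lemma}\label{l:max}
Let $\mu\le\Lambda^{-1}\nu$ and $v\in C_b^\infty$. Then $\|v\|\le\|v-\cL v\|$, and for $T>0$
\begin{equation}\label{eq:max1}
\|v\|\le\|Q_Tv\|+\int_0^T\|\cL Q_tv\|\,dt.
\end{equation}
If $\mu$ is finite, then
\begin{equation}\label{eq:max2}
\|\mu\|_1\|v\|\le\|\mu*v\|+\|\cL v\|.
\end{equation}
\end{lemma}

\begin{proof}
The operator $\cL'=\cL-\cA$ has a nonnegative kernel bounded by $\Lambda\nu$. Let $w\in C_b^\infty$. Changing the sign if necessary, choose $x_n$ with $w(x_n)\to\|w\|$. Then $\nabla w(x_n)\to0$, so $\limsup D_hw(x_n)\le0$ for each $h$. Dominated convergence gives $\limsup\cL'w(x_n)\le0$. Therefore
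\[
\|w\|\le\|w-\eps\cL'w\|\qquad(\eps>0).
\]
The choice $\mu=0$, $\eps=1$ gives the first claim, and $\eps=1/\|\mu\|_1$ gives \eqref{eq:max2}. For $w=Q_tv$ we obtain
\[
\|Q_{t+\eps}v\|=\|w-\eps\cL'w+\eps\cL w\|+O(\eps^2)\ge\|w\|-\eps\|\cL w\|+O(\eps^2).
\]
Since $t\mapsto\|Q_tv\|$ is Lipschitz continuous, \eqref{eq:max1} follows by integration.
\end{proof}

\begin{lemma}\label{l:small}
There is $K_0=K_0(d)$ with the following property. Let $\mu$ be supported in $\{|h|\le r\}$, and let $T\int(e\cdot h)^2\mu(dh)\ge K_0r^2$ for all unit vectors $e$. Then $\|Q_Tw\|\le\frac12\|w\|$ for $w\in\cX_{1/(8r)}$.
\end{lemma}

\begin{proof}
By scaling let $r=1$. Take a smooth $\chi$ supported in $\{1/32\le|\xi|\le2\}$ with $\chi=1$ near $\{1/16\le|\xi|\le1\}$. Let $B$ be the positive square root of the matrix $T\int h\otimes h\,\mu(dh)$, so that $B\ge\sqrt{K_0}\ge1$. In the variable $\zeta=B\xi$, the operator $Q_T\chi(D)$ has the multiplier
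\[
m(\zeta)=e^{-p(\zeta)}\chi(B^{-1}\zeta),\qquad p(\zeta)=T\int\big(1-\cos(\zeta\cdot B^{-1}h)\big)\mu(dh).
\]
We have $|B^{-1}h|\le1$ and $T\int|B^{-1}h|^2\mu(dh)=d$. Hence $|\nabla p(\zeta)|\le d|\zeta|$, and all higher derivatives of $p$ are bounded by $d$. On the support of $m$ we have $|\zeta|\ge\sqrt{K_0}/32$ and $|\zeta\cdot B^{-1}h|\le2$, so $p(\zeta)\ge c|\zeta|^2$. The $L^1$ norm of the kernel is invariant under linear changes of the frequency variable. It is therefore at most $C\|m\|_{H^d}\le Ce^{-cK_0}$.
\end{proof}

The following reverse Poincar\'e inequality is standard, cf.\ \cite{BGL14}.

\begin{lemma}\label{l:gamma}
For $g\in C_b^\infty$ we have $t\,\Gamma(Q_tg)\le Q_t(g^2)$ and $\Gamma(g)\le8\|g\|\,\|\cA g\|$.
\end{lemma}

\begin{proof}
By \eqref{eq:product} and Jensen's inequality,
\[
Q_t(g^2)-(Q_tg)^2=\int_0^tQ_s\Gamma(Q_{t-s}g)\,ds\ge t\,\Gamma(Q_tg).
\]
From $g=Q_tg-\int_0^tQ_s\cA g\,ds$ we get $\Gamma(g)^{1/2}\le t^{-1/2}\|g\|+2t^{1/2}\|\cA g\|$. Now optimize in $t$.
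\end{proof}

For the next lemma let $\mu$ be supported in $\{|h|\le1\}$ and let $R\ge3$. Let $q_0$ be the centered Gaussian density with covariance $R^{-2}\mathrm{Id}$, and put
\[
q_t=Q_tq_0,\qquad\cE(f)=\iint|\delta_hf(x)|^2\mu(dh)\,dx,\qquad I(t)=\cE(\sqrt{q_t}),\qquad\gamma(t)=\Big(\frac{2I(t/2)}t\Big)^{1/2}.
\]

\begin{lemma}\label{l:entropy}
For $0<t\le1$,
\begin{equation}\label{eq:fisher}
I(t)\le\frac{C\log R}t,\qquad\int_0^1\gamma(s)\,ds\le C\log R,
\end{equation}
where $C$ depends only on $d$ and an upper bound for $\int|h|^2\mu(dh)$. If $|b|\le1$ and $g$ is bounded and measurable, then
\begin{equation}\label{eq:chi}
\Big|\int g\,\cA_bq_t\,dx\Big|\le\gamma(t)\Big(\int g^2q_t\,dx\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The functional $q\mapsto\cE(\sqrt q)$ is convex and translation invariant. Hence $I$ is nonincreasing. Moreover $I(0)\le C\|\nabla\sqrt{q_0}\|_2^2\le CR^2$.

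Suppose first that $\mu$ is finite, and let $H(t)=-\int q_t\log q_t$. Since $e^{-t\|\mu\|_1}q_0\le q_t\le\|q_0\|$ and $q_t$ has finite second moments, we may differentiate under the integral. Using $(x-y)(\log x-\log y)\ge4(\sqrt x-\sqrt y)^2$, we find
\[
H'(t)=\frac12\iint\delta_hq_t\,\delta_h\log q_t\,\mu(dh)\,dx\ge2I(t).
\]
We have $H(0)=C-d\log R$. Also $H(1)\le C$, because the second moment of $q_1$ is bounded. Thus $\int_0^1I\le C\log R$. For general $\mu$, apply this to $\1_{\{|h|>1/n\}}\mu$. The corresponding densities converge pointwise to $q_t$, and Fatou's lemma gives the same bound. Monotonicity now yields the first estimate in \eqref{eq:fisher}. For the second, use $I\le CR^2$ on $(0,R^{-2})$ and the Cauchy--Schwarz inequality on $(R^{-2},1)$.

It suffices to prove \eqref{eq:chi} for $g\in C_b^\infty$. Let $s=t/2$. By symmetry,
\[
\int g\,\cA_bq_t\,dx=-\frac12\iint\delta_hQ_sg\;\delta_hq_s\;b\,\mu(dh)\,dx.
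\]
Write $\delta_hq_s(x)=\delta_h\sqrt{q_s}(x)\big(\sqrt{q_s(x)}+\sqrt{q_s(x+h)}\big)$. The substitution $(x,h)\mapsto(x+h,-h)$ exchanges the two summands. By the Cauchy--Schwarz inequality and Lemma~\ref{l:gamma}, the absolute value of the integral is at most
\[
I(s)^{1/2}\Big(\int q_s\Gamma(Q_sg)\Big)^{1/2}\le\Big(\frac{I(s)}s\Big)^{1/2}\Big(\int g^2q_t\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:const}}

Let $\cL_0$ be an operator with coefficient $a_0(h)$.

\begin{lemma}\label{l:dyadic}
Let $I_{\vp\psi}\subset(0,4)$. Then \eqref{S} holds for $\cL_0$ if and only if there are $C,R_0$ such that
\begin{equation}\label{eq:dyadic}
\|w\|\le C\vp(1/R)\|\cL_0w\|\qquad(w\in\cX_R,\ R\ge R_0).
\end{equation}
The constants in either statement depend only on those in the other and on $d,\vp,\psi$.
\end{lemma}

\begin{proof}
We have $u_j\in\cX_{2^j}$ and $\|\cL_0u_j\|=\|\kappa_j*\cL_0u\|\le C\psi(2^{-j})[\cL_0u]_\psi$. So \eqref{eq:dyadic} implies \eqref{S} by Lemma~\ref{l:jackson}. Conversely, let $w\in\cX_R$. Then $S_{R/4}w=0$ and $\cL_0w\in\cX_R$. Lemma~\ref{l:jackson}, \eqref{S} and \eqref{eq:interp} give
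\[
\|w\|\le C(\vp\psi)(1/R)\|w\|+C\vp(1/R)\|\cL_0w\|.
\]
The first term on the right is absorbed for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:const}]
(i) Let $r=1/(8R)$, $\mu=\Lambda^{-1}\1_{\{|h|\le r\}}\nu$ and $T=\Lambda K_0\vp_0(r)$. Since $\cL_0$ commutes with $Q_t$, Lemma~\ref{l:small} and \eqref{eq:max1} give $\|w\|\le2T\|\cL_0w\|$ for $w\in\cX_R$. This is \eqref{eq:dyadic}.

(ii) For $r<r'\le1$ we have $1\le\ell(r)/\ell(r')\le1+\log(r'/r)$. It follows that $I_{\vp_1}\subset(0,2]$. So it suffices to prove \eqref{eq:dyadic} for $\vp_1$.

Let $\mu=a_0\1_{\{|h|\le1\}}\nu$. Its symbol $\Psi_\mu$ is at least $\Lambda^{-1}\Psi-C$. For $0<|z|\le1$, the two monotonicity properties of $\vp_0$ give $1\wedge|\xi|^2|z|^2\le C\vp_0(|z|)(1+\Psi_\mu(\xi))$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\|\delta_zf\|_2^2\le C\vp_0(|z|)\big(\|f\|_2^2+\cE(f)\big)
\end{equation}
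for complex-valued $f\in L^2$.

Let $R$ be large and $\ell=\ell(1/R)$. Let $w\in\cX_R$ with $\|w\|=1$, and put $\beta=\|\cA w\|$. Choose a unit vector $e$ with $\|\partial_ew\|\ge cR$, and set
\[
z=\frac e{R\sqrt\ell},\qquad W=\sqrt\ell\,\delta_zw.
\]
Then $\|W-R^{-1}\partial_ew\|\le C\ell^{-1/2}$, $\|W\|\le C$ and $\|\cA W\|\le C\beta$. After a translation we may assume $|W(0)|\ge c$. Define $q_t$ as in Lemma~\ref{l:entropy}, with $R^2$ in place of $R$. Then
\[
\Big|\int q_tW-W(0)\Big|\le t\|\cA W\|+CR^{-2}\|\nabla W\|\le Ct\beta+C/R.
\]
Taking $t=c'/(1+\beta)$ with a small constant $c'$, we get $\int q_tW^2\ge c$.

Fix a constant $\lambda>0$ with $\lambda\|W\|\le1$. Let $\phi=\sqrt{q_t}$ and $f=\phi\exp(\ii\lambda\sqrt\ell\,w)$. Then
\[
|\delta_zf|+|\delta_z\phi|\ge\phi\,|e^{\ii\lambda W}-1|\ge\tfrac\lambda2\phi|W|.
\]
By \eqref{eq:fisher} and Lemma~\ref{l:gamma},
\[
\cE(\phi)\le C\ell/t,\qquad\cE(f)\le2\cE(\phi)+2\lambda^2\ell\,\|\Gamma(w)\|\le C\ell(1+\beta).
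\]
Applying \eqref{eq:planch} to $f$ and $\phi$, we obtain
\[
c\le C\vp_0(|z|)\,\ell\,(1+\beta)\le C\vp_1(1/R)\big(1+\|\cL_0w\|\big).
\]
Since $\vp_1(0+)=0$, this proves \eqref{eq:dyadic}.
\end{proof}

\section{Proofs of Theorems~\ref{t:main}, \ref{t:radial} and \ref{t:any}}\label{s:var}

\subsection{Auxiliary results}

Let $u\in\cD$ and let $k$ be a finite signed measure. For each choice of $D_h$,
\[
\cL(k*u)(x)-k*\cL u(x)=\iint D_hu(x-y)\big(a(x,h)-a(x-y,h)\big)\nu(dh)\,k(dy).
\]
Hence, by \eqref{eq:a},
\begin{equation}\label{eq:comm}
\|\cL(k*u)-k*\cL u\|\le\Lambda\la k\ra[u]_\nu.
\end{equation}
If $k$ has total mass zero, it follows that
\begin{equation}\label{eq:comm0}
\|\cL(k*u)\|\le\la k\ra F,\qquad\text{where }F=[\cL u]_\psi+\Lambda[u]_\nu.
\end{equation}
Fatou's lemma gives $[u]_\nu\le\liminf_{R\to\infty}[S_Ru]_\nu$. So $[u]_\nu$ can be estimated by summing over frequency blocks.

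Everything now depends on a bound for $[u]_\nu$. The next proposition provides it without any assumption on the symmetric measure $\nu$.

\begin{proposition}\label{p:key}
Let $R\ge3$ and $R^{-2}\le T\le1$. If $v$ is bounded with spectrum in $\{|\xi|\le R\}$, then
\[
[v]_\nu\le C\log R\,\Big(T^{-1}\|v\|+\|\cL v\|+\psi(\sqrt T)[v]_\nu\Big).
\]
The constant depends only on $d$, $\Lambda$ and an upper bound for $\int(1\wedge|h|^2)\,\nu(dh)$.
\end{proposition}

\begin{proof}
Let $\mu=\Lambda^{-1}\1_{\{|h|\le1\}}\nu$. Taking $b(h)=\operatorname{sgn}D_hv(x)$ for each fixed $x$, we see that
\[
[v]_\nu\le\Lambda\sup_{|b|\le1}\|\cA_bv\|+C\|v\|.
\]
Define $\sigma$ by $\hat\sigma(\xi)=\hat\rho(\xi/R)e^{|\xi|^2/(2R^2)}$. Then $v=q_0*\sigma*v$, $\|\sigma\|_1\le C$ and $\la\sigma\ra\le C\psi(1/R)$. Thus
\[
Q_t\cA_bv=k_t*v,\qquad k_t=\sigma*\cA_bq_t.
\]
For $t\le T$ the second moment of $q_t$ is at most $CT$. Therefore $\int\psi(|y|)^2q_t(y)\,dy\le C\psi(\sqrt T)^2$. Now \eqref{eq:chi} gives
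\[
\|k_t\|_1\le C\gamma(t),\qquad\la k_t\ra\le C\gamma(t)\psi(\sqrt T).
\]
Apply \eqref{eq:max1} to $\cA_bv$ and use \eqref{eq:comm}:
\[
\|\cA_bv\|\le C\gamma(T)\|v\|+C\int_0^T\gamma(t)\,dt\,\Big(\|\cL v\|+\psi(\sqrt T)[v]_\nu\Big).
\]
The claim follows from \eqref{eq:fisher}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

By Lemma~\ref{l:dyadic}, all frozen operators satisfy \eqref{eq:dyadic} with the same constants. Fix $0<\theta<m_\vp$, so that $\vp(r)\le Cr^\theta$. For large $R$ put $s=R^{-\theta/4}$. The Dini condition and the inequality
\begin{equation}\label{eq:loglog}
\tfrac12\psi(r)\log(1/r)\le\int_r^{\sqrt r}\psi(t)\,\frac{dt}t
\end{equation}
show that $\psi(s)\log R\to0$ as $R\to\infty$.

\emph{Step 1.} Let $v$ be bounded with spectrum in $\{R\le|\xi|\le2R^2\}$. We claim that, for large $R$,
\begin{equation}\label{eq:step1}
[v]_\nu\le C\log R\,\|\cL v\|.
\end{equation}
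By \eqref{eq:dyadic}, $\|v_j\|\le C2^{-j\theta}\|\cL_{x_0}v_j\|\le C2^{-j\theta}[v]_\nu$. Only indices with $2^{j+2}\ge R$ contribute, so $\|v\|\le CR^{-\theta}[v]_\nu$. Apply Proposition~\ref{p:key} with $2R^2$ in place of $R$ and with $T=s^2$:
\[
[v]_\nu\le C\log R\,\|\cL v\|+C\log R\,\big(R^{-\theta/2}+\psi(s)\big)[v]_\nu.
\]
The last term is absorbed for large $R$.

\emph{Step 2.} Let $u\in\cD$ with $\cL u\in C^\psi$, and let $F$ be as in \eqref{eq:comm0}. For large $R_0$ put $R_{n+1}=R_n^2$. Step 1 and \eqref{eq:comm0} give
\[
[S_{R_{n+1}}u-S_{R_n}u]_\nu\le CF\,\psi(1/R_n)\log R_n.
\]
Summing over $n$ and using \eqref{eq:loglog}, we obtain
\[
[u]_\nu\le CR_0^2\|u\|+CF\int_0^{R_0^{-1/2}}\psi(t)\,\frac{dt}t.
\]
Since $F$ is finite, a sufficiently large choice of $R_0$ yields
\begin{equation}\label{eq:F}
F\le C\big(\|u\|+[\cL u]_\psi\big).
\end{equation}

\emph{Step 3.} Let $R=2^j$ be large and $v=u_j$. Choose $x_0$ with $|v(x_0)|\ge\frac12\|v\|$. Let $\eta(x)=\eta_0((x-x_0)/s)$, where $\eta_0$ is a real Schwartz function with $\eta_0(0)=1$ and spectrum in the unit ball. Since $1/s\le R/2$, we have $\eta v\in\cX_R$. We use \eqref{eq:product} for the measure $a(x_0,h)\nu(dh)$. Its three terms satisfy
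\begin{align*}
|\eta\cL_{x_0}v|&\le C\|\cL v\|+C\psi(s)[v]_\nu,\qquad|v\cL_{x_0}\eta|\le Cs^{-2}\|v\|,\\
|\Gamma(\eta,v)|&\le Cs^{-1}\big(\|v\|[v]_\nu\big)^{1/2}\le Cs^{-2}\log R\,\|v\|+\frac{[v]_\nu}{\log R}.
\end{align*}
The first bound follows from \eqref{eq:a} and the last from Lemma~\ref{l:gamma}. By \eqref{eq:step1}, both terms containing $[v]_\nu$ are at most $C\|\cL v\|$. Hence \eqref{eq:dyadic} gives
\[
\|v\|\le2\|\eta v\|\le C\vp(1/R)\|\cL v\|+CR^{-\theta/2}\log R\,\|v\|.
\]
Absorbing the last term and using \eqref{eq:comm0}, we get $\|u_j\|\le C(\vp\psi)(2^{-j})F$ for large $j$. For the remaining $j$ we use $\|u_j\|\le C\|u\|$. Lemma~\ref{l:jackson} and \eqref{eq:F} now prove \eqref{S}.\qed

\subsection{Proof of Theorem~\ref{t:radial}(i) and (iii)}\label{ss:radial}

Write $1/\vp=K+G$, where
\[
K(r)=r^{-2}\int_{|h|\le r}|h|^2\nu(dh),\qquad G(r)=\nu(\{|h|>r\}).
\]
The function $\vp$ is continuous and strictly increasing, $\vp(0+)=0$, and $\vp(r)/r^2$ is nonincreasing. Since $J$ is nonincreasing,
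\begin{equation}\label{eq:JK}
r^dJ(r)\le CK(r).
\end{equation}
Let $u\in\cD$ with $\cL u\in C^\psi$, and put $s_j=2^{-j-3}$. Steps 1--3 apply to all choices of $D_h$.

\emph{Step 1: small jumps.} Take $\mu=\Lambda^{-1}\1_{\{|h|\le s_j\}}\nu$ and $T=d\Lambda K_0/K(s_j)$. Lemma~\ref{l:small} gives $\|Q_Tu_j\|\le\frac12\|u_j\|$. For $t\le T$ the kernel of $Q_t$ has second moment at most $Cs_j^2$. Hence $\la Q_t\kappa_j\ra\le C\psi(s_j)$. By \eqref{eq:max1} and \eqref{eq:comm0},
\begin{equation}\label{eq:smallj}
\|u_j\|\le CF\,\psi(s_j)/K(s_j).
\end{equation}

\emph{Step 2: large jumps.} Let $R=2^j$, $A\ge1$, and $\mu(dh)=\Lambda^{-1}\big(J(|h|)\wedge J(As_j)\big)dh$. This measure has mass at least $\Lambda^{-1}G(As_j)$. It is a mixture of uniform measures on balls of radius at least $As_j$. Therefore
\[
\|\mu-\mu*\rho_{R/2}\|_1\le CA^{-1}\|\mu\|_1\le\tfrac12\|\mu\|_1
\]
for a suitable $A=A(d)$. For $R'>R$ the function $v=S_{R'}u-S_Ru$ satisfies $S_{R/2}v=0$, so $\|\mu*v\|\le\frac12\|\mu\|_1\|v\|$. We use \eqref{eq:max2} and \eqref{eq:comm0} and let $R'\to\infty$. This gives
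\begin{equation}\label{eq:largej}
G(As_j)\,\|u-S_{2^j}u\|\le CF\,\psi(s_j).
\end{equation}

\emph{Step 3: all scales.} By \eqref{eq:JK}, $1/\vp(s_j)\le CK(s_j)+G(As_j)$. Call $j$ \emph{good} if $G(As_j)\ge1/(2\vp(s_j))$. If $j$ is not good, then $K(s_j)\ge c/\vp(s_j)$. Since $1/\vp(2s)\le K(s)/4+G(s)$, we then also have $\vp(s_j)\le(1-c)\vp(s_{j-1})$.

Given $j$, let $j'\ge j$ be the first good index, possibly infinite. Apply \eqref{eq:smallj} to the indices in $[j,j')$, where $\vp$ decays geometrically, and \eqref{eq:largej} to $j'$ if it is finite. We obtain $\|u-S_{2^j}u\|\le CF(\vp\psi)(s_j)$. By Lemma~\ref{l:jackson},
\begin{equation}\label{eq:radial}
\|u\|_{\cC^{\vp\psi}}\le C\big(\|u\|+[\cL u]_\psi+[u]_\nu\big)<\infty.
\end{equation}

\emph{Step 4.} It remains to show that, for every $\eps>0$ and $u\in\cC^{\vp\psi}$,
\begin{equation}\label{eq:absorb}
[u]_\nu\le\eps\|u\|_{\cC^{\vp\psi}}+C_\eps\|u\|.
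\end{equation}
This gives $\cC^{\vp\psi}\subset\cD$, and together with \eqref{eq:radial} it gives \eqref{S}.

In case (i), we have $[v]_\nu\le C\|v\|/\vp(r)$ whenever $v$ has spectrum in $\{|\xi|\le2/r\}$. Define $r_n$ by $\vp(r_n)=2^{-n}\vp(1)$. By Lemma~\ref{l:jackson},
\[
[S_{1/r_{n+1}}u-S_{1/r_n}u]_\nu\le C\psi(r_n)\|u\|_{\cC^{\vp\psi}}.
\]
Condition \eqref{eq:dini} says that $\sum\psi(r_n)<\infty$, and \eqref{eq:absorb} follows.

In case (iii), $[u_j]_\nu\le C\Omega(2^{-j})\|u_j\|\le C(\vp\psi\Omega)(2^{-j})\|u\|_{\cC^{\vp\psi}}$, which is summable by assumption. In case \eqref{eq:form3} we have $\Omega(r)\ge c/r$, so $\sum\|\nabla u_j\|$ converges as well. This proves \eqref{eq:absorb}.\qed

\subsection{Proof of Theorem~\ref{t:any}}

Let $u\in\cD$ and $f=u-\cL u\in C^\psi$. If $k$ is a Schwartz function, Lemma~\ref{l:max} and \eqref{eq:comm} give
\[
\|k*u\|\le\|k*f\|+\Lambda\la k\ra[u]_\nu.
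\]
Take $k=q_0$ and $k=\delta_zq_0$, and let the variance of $q_0$ tend to zero. This yields $\|u\|\le\|f\|$ and $[u]_\psi\le F'$, where $F'=[f]_\psi+\Lambda[u]_\nu$. By \eqref{eq:comm0}, $\|u_j\|+\|\cL u_j\|\le CF'\psi(2^{-j})$.

Apply Proposition~\ref{p:key} with $R=2^{j+2}$ and $T=j^{-4/\beta}$. Since $\psi(\sqrt T)\log R\le C/j$, we obtain
\[
[u_j]_\nu\le Cj^{1+4/\beta}\psi(2^{-j})F'\qquad\text{for large }j.
\]
The right-hand side is summable. As in Step 2 of the proof of Theorem~\ref{t:main}, we conclude that $F'\le C\|f\|_{C^\psi}$. This proves the estimate and uniqueness. It also shows that
\begin{equation}\label{eq:tail}
[u-S_{2^j}u]_\nu\le\eps_j\|f\|_{C^\psi},
\end{equation}
with numbers $\eps_j\to0$ that have the same dependence on $\nu$ as $C$.

For existence, let $\cL^n$ be the operator with the measure $\1_{\{|h|>1/n\}}\nu$. It is bounded on $C^\psi$. The estimate holds uniformly for $t\cL^n$ with $0\le t\le1$. The method of continuity therefore gives $u^n\in C^\psi$ with $u^n-\cL^nu^n=f$. A subsequence converges locally uniformly to some $u\in C^\psi$. By Fatou's lemma, $u$ belongs to $\cD$ and satisfies \eqref{eq:tail}. For fixed $j$, dominated convergence gives $\cL^nS_{2^j}u^n\to\cL S_{2^j}u$ pointwise. Hence $\|u-\cL u-f\|\le2\Lambda\eps_j\|f\|_{C^\psi}$ for all large $j$.\qed

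\section{Optimality}\label{s:opt}

\subsection{Proof of Theorem~\ref{t:radial}(ii)}

We use the notation of Section~\ref{s:const} with $\mu=\nu$ and $b(h)=\operatorname{sgn}(h_1h_2)$. Let $K$ be as in Section~\ref{ss:radial}.

\emph{Step 1.} We construct $U\in C_c^\infty$ with $\|U\|+\|\cA U\|_{C^\psi}\le C$ and with $\cA_bU(0)$ arbitrarily large. Let $W(y)=y_1y_2\zeta(|y|)$, where $\zeta\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Put
\[
U(x)=\sum_{k=0}^n(\vp\psi)(2^{-k})\,W(2^kx).
\]
Then $\|U\|\le C$ and $\cA_bU(0)=\int|U|\,d\nu\ge c\sum_{k\le n}(\vp\psi K)(2^{-k})$. We have $d\vp/\vp=2K\vp\,dr/r$, and $K(r)\le4K(r')$ for $r\le r'\le2r$. So this sum diverges as $n\to\infty$ when \eqref{eq:dini} fails.

Next, $\cA U(x)=\sum\psi(2^{-k})W_k(2^kx)$, where $W_k=\vp(2^{-k})\int D_{2^kh}W\,\nu(dh)$. The functions $W_k$ are bounded in $C^2$, uniformly in $k$. They are odd in $y_1$ and in $y_2$, so $W_k$ and $\nabla W_k$ vanish at the origin. For $|y|\ge4$, \eqref{eq:JK} gives
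\[
|W_k(y)|+|\nabla W_k(y)|\le C\vp(2^{-k})2^{-kd}J(2^{-k-1}|y|)\le C|y|^{-d}.
\]
Consequently $\sum_k(|W_k|+|\nabla W_k|)(2^kx)\le C$ for all $x$. The terms of $\cA U$ with $2^k|z|\ge1$ therefore have a sum bounded by $C\psi(|z|)$. The sum of the other terms has gradient bounded by $C\psi(|z|)/|z|$. Thus $\|\cA U\|_{C^\psi}\le C$.

\emph{Step 2.} Fix $U$ and let $P=\cA_bU\in C_b^\infty$. For small $r$ let $\chi(x)=\cos(x_1/r)$ and $\lambda=\Psi(e_1/r)$. Since $d\ge2$, the spherical mean of $1-\cos(\xi\cdot h)$ is comparable to $1\wedge|\xi|^2|h|^2$. Hence $\lambda\asymp1/\vp(r)$. With $\eps=(1-\Lambda^{-1})/2$, define
\[
a(x,h)=1+\eps\psi(r)\chi(x)b(h),\qquad u=U+\eps\psi(r)\lambda^{-1}\chi P.
\]
Then $a$ satisfies \eqref{eq:a}. By \eqref{eq:product} and $\cA\chi=-\lambda\chi$, we have $\cL u=\cA U+\psi(r)E$, where
\[
E=\eps\lambda^{-1}\big(\chi\cA P+\Gamma(\chi,P)\big)+\eps^2\psi(r)\lambda^{-1}\chi\,\cA_b(\chi P).
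\]
Here $\|E\|+r\|\nabla E\|\le C_U(\lambda^{-1/2}+\psi(r))\to0$ as $r\to0$. By \eqref{eq:interp}, $\|u\|+\|\cL u\|_{C^\psi}\le C$ for small $r$, with $C$ independent of $U$. On the other hand, for $z=\pi re_1$,
\[
\delta_z^4u(0)=\eps\psi(r)\lambda^{-1}\big(16P(0)+O(r)\big)+O(r^4).
\]
Since $(\vp\psi)(r)\ge cr^3$, we get $\liminf_{r\to0}\|u\|_{\cC^{\vp\psi}}\ge cP(0)$. This is arbitrarily large.\qed

\subsection{Proof of Theorem~\ref{t:sharp}(i)}

It suffices to treat $d=1$ and to prove $\Psi(\xi)\ge c/\vp_0(1/|\xi|)$. In general one places a multiple of the measure on each axis and uses functions of $x_1$.

\emph{Step 1: a sparse set of jumps.} There is $\eps>0$ with the following property. For large $N$ and $H=e^{N/100}$ there are $h_1,\dots,h_N\in(0,H]$ such that
\begin{align}
\frac1N\sum_k\cos(\xi h_k)&\le\frac34&&\text{for }H^{-1/2}\le|\xi|\le\sqrt N,\label{eq:rand1}\\
\Big|\sum_km_kh_k\Big|&>10&&\text{for }m\in\Z^N,\ 0<|m|_1\le\eps N.\label{eq:rand2}
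\end{align}
In the spirit of \cite{AR94}, choose the $h_k$ independently and uniformly. For fixed $\xi$, the average in \eqref{eq:rand1} has mean at most $1/4$. By Hoeffding's inequality it exceeds $1/2$ with probability at most $e^{-N/32}$. It is $H$-Lipschitz in $\xi$, so a union bound over $CH\sqrt N$ points gives \eqref{eq:rand1} with probability tending to one. Each $m$ violates \eqref{eq:rand2} with probability at most $20/H$. The number of such $m$ is at most $\binom{2N+\lfloor\eps N\rfloor}{\lfloor\eps N\rfloor}\le\sqrt H$ if $\eps$ is small. This proves the claim.

Define
\[
w^0(x)=\max_{m\in\Z^N}\Big(1-\frac{|m|_1}{\eps N}\Big)_+\1_{[-1,1]}\Big(x-\sum_km_kh_k\Big).
\]
Then $\|\delta_{\pm h_k}w^0\|\le1/(\eps N)$, and $w^0=\1_{[-1,1]}$ on $[-9,9]$ by \eqref{eq:rand2}. Let $w$ be the convolution of $w^0$ with a fixed smooth probability density supported in $(-1,1)$. Then
\[
\|w\|_{C^3}\le C,\qquad\delta_2^4w(0)=1,\qquad\|\delta_{\pm h_k}w\|+\|\delta_{\pm h_k}w'\|\le C/N.
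\]

\emph{Step 2: the measure.} Fix $0<\theta<2-M_{\vp_0}$. Let
\[
r=H^{-3/\theta},\qquad\tau=N\vp_0(r/\sqrt N),\qquad J_N=(r/\sqrt N,\,r\sqrt H).
\]
Since $\ell(r)\asymp N$, we have $\tau\asymp\vp_1(r)\to0$. Let $\mu_N$ give mass $1/(2\tau)$ to each point $\pm rh_k$. Its second moment is at most $CNr^\theta H^2=CN/H$. Let $N$ run through a rapidly increasing sequence, and set
\[
\nu=\nu_0+\sum_N\mu_N,\qquad\nu_0(dh)=\1_{\{|h|\le1,\ |h|\notin\bigcup J_N\}}\frac{dh}{|h|\vp_0(|h|)}.
\]
If $1/|\xi|\in J_N$, then \eqref{eq:rand1} gives $\Psi(\xi)\ge N/(4\tau)\ge1/(4\vp_0(1/|\xi|))$. For all other large $|\xi|$, one of the intervals $[\frac1{2|\xi|},\frac1{|\xi|}]$ and $[\frac1{|\xi|},\frac2{|\xi|}]$ misses every $J_N$. Then $\nu_0$ gives $\Psi(\xi)\ge c/\vp_0(1/|\xi|)$.

\emph{Step 3: failure of the estimate.} Let $u(x)=w(x/r)$. We claim that $\|\cL u\|+r\|(\cL u)'\|\le C/\tau$. The measure $\mu_N$ contributes at most $C/\tau$ by Step 1. Since $I_{\vp_0}\subset(0,2)$, the measure $\nu_0$ contributes at most
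\[
\frac C{r^2}\int_{|h|\le r/\sqrt N}h^2\,\nu_0(dh)+C\nu_0(\{|h|\ge r\sqrt H\})\le\frac C\tau+\frac C{\vp_0(r\sqrt H)}\le\frac C\tau.
\]
If the sequence increases fast enough, the earlier measures $\mu_{N'}$ have total mass at most $1/\tau$, and the later ones have total second moment at most $r^2$. The claim follows.

By \eqref{eq:interp}, the estimate \eqref{S} would imply $1/(\vp\psi)(2r)\le C/(\tau\psi(r))$. That is, $\vp(2r)\ge c\vp_1(2r)$ along a sequence $r\to0$.\qed

\subsection{Proof of Theorem~\ref{t:sharp}(ii)}

The idea is as follows. Jumps in the first coordinate shift a phase in the third. With constant coefficients the phase is soon forgotten, because many paths have the same endpoint. A variable coefficient lets the second coordinate record the path, and with it the phase.

\begin{lemma}\label{l:block}
Let $n$ be large and $\eps>0$. There are $r\in(0,\eps)$, a finite symmetric measure $\mu$ on $\R^3$ with $\int|h|^2\mu(dh)\le\eps$, an even coefficient $a$ with $1\le a\le2$ and $|\nabla_xa|\le1$, and $u\in C_b^\infty$, such that the following holds with absolute constants.
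\begin{enumerate}[\upshape(a)]
\item If $\nu\ge\mu$, $\Lambda=2$ and $\cL_0$ has a coefficient independent of $x$, then $\|w\|\le4n^{-2}\|\cL_0w\|$ for $w\in\cX_R$ and $R\ge1/(nr)$.
\item We have $\|\nabla^ku\|\le Cr^{-k}$ for $0\le k\le3$, and $\delta^4_{\pi re_3}u(0)\ge8$. The operator $\cL$ with kernel $a\mu$ satisfies $\|\cL u\|+r\|\nabla\cL u\|\le Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: mixing jumps.} Let $N=n^{10}$ and $s_k=k+4Nk^2$ for $1\le k\le N$. Choose $\theta_k\in[0,N^3]$ such that
\[
\Big|\frac1N\sum_k\cos(\xi_1s_k+\xi_3\theta_k)\Big|\le\frac34\qquad\text{for }\xi_1\in\R,\ 8N^{-3}\le|\xi_3|\le N.
\]
Independent uniform $\theta_k$ have this property with high probability. This follows as in the proof of \eqref{eq:rand1}, now with a net of polynomial size, since the sum is $2\pi$-periodic in $\xi_1$.

Let $Y_1,Y_2,Y_3$ be independent with a fixed smooth even density supported in $[-1,1]$. Let $\sigma$ be the law of
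\[
\pm(h_0s_k,0,r\theta_k)+r(NY_1,NY_2,Y_3/n),
\]
where $k$ and the sign are uniform and independent of the $Y_i$. Fix $h_0>0$ so that $n^3(h_0s_N)^2\le\eps/4$. The number $r$ will be chosen last. The measure $\mu$ will consist of $n^3\sigma$ and the jumps of Step 3.

Let $m=\lceil C\log N\rceil$ with $C$ large. Let $f$ be the density on $\Z\times\R$ of the sum of $m$ independent copies of $\pm(s_k,\theta_k)+(0,Y_3/n)$, and let $f'$ be its derivative in the second variable. We have $|\hat f|\le(3/4)^m$ for $8N^{-3}\le|\xi_3|\le N$, and $|\hat f|\le(Cn/|\xi_3|)^m$ everywhere. By Plancherel's theorem, $\|f'\|_2^2\le CN^{-9}$. The support of $f$ has measure at most $Cm^2N^6$, so $\|f'\|_1\le C/N$. The variables $Y_1,Y_2$ control the other two derivatives, and we obtain $\|\nabla\sigma^{*m}\|_1\le C/(Nr)$.

For $w$ as in (a), this gives $\|\sigma^{*m}*w\|\le CnN^{-1}\|w\|\le\frac14\|w\|$. Apply \eqref{eq:max1} with the measure $\frac12n^3\sigma$ and $T=2n^{-2}$. The number of jumps up to time $T$ is Poisson with mean $n$. It is less than $m$ with probability at most $1/4$. Hence $\|Q_Tw\|\le\frac12\|w\|$, and (a) follows.

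\emph{Step 2: occupation times determine the phase.} Consider the walk on $\Z$ with uniform steps $\pm s_k$ at total rate $n^3$. Run it up to an independent exponential time of mean $1/n$. Let $\Theta$ be the sum of the corresponding numbers $\pm\theta_k$. Let $\mathcal T\in\R^Z$ be the vector of times spent at the sites of $Z=\{z\in\Z:|z|\le100n^2s_N\}$.

Every $t\ne0$ has a bounded number of representations $t=\pm s_k\pm s_l$, as one sees by reducing modulo $4N$. Hence a sum of at least two steps lies in $\{0,\pm s_1,\dots,\pm s_N\}$ with probability at most $C/N$. Start the walk at $0$. With probability at least $0.9$, it makes at most $100n^2$ steps and no two nonconsecutive positions differ by an element of this set. On this event the set of visited sites determines the path, so $\Theta$ is a function of $\mathcal T$. By approximation, there is a complex-valued $g\in C_c^\infty(\R^Z)$ with $|g|\le1$ such that
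\[
V(z,\tau)=\mathbb E_z\big[e^{\ii\Theta}g(\tau+\mathcal T)\big]
\]
satisfies $\operatorname{Re}V(0,0)\ge1/2$. All derivatives of $V$ in $\tau$ are bounded. The resolvent equation reads
\begin{equation}\label{eq:res}
\1_Z(z)\,\partial_{\tau_z}V+\frac{n^3}{2N}\sum_{k,\pm}\big(e^{\pm\ii\theta_k}V(z\pm s_k,\tau)-V(z,\tau)\big)=n(V-g).
\end{equation}
Its right-hand side is bounded by $2n$.

\emph{Step 3: recording occupation times by symmetric jumps.} Fix $0<\eta\le\min\{1,h_0/10\}$. For large $M$ consider integer variables $y=(y_{p,l})$, with $p\in Z\cup\{*\}$ and $1\le l\le M$. While the walk is at $z$, let $y_{p,l}$ jump by $\pm1$, with equal probabilities, at total rate $1+\eta\1_{\{p=z\}}$. Put
\[
\tau_p(y)=\frac1{\eta M}\sum_l(y_{p,l}^2-y_{*,l}^2),\qquad t(y)=\frac{|y|^2}{M(|Z|+2)},\qquad\tilde V(z,y)=V(z,\tau(y))\,\chi(t(y)).
\]
Here $\chi$ is a fixed smooth cutoff with $0\le\chi\le1$ and $\chi(0)=1$.

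The generator of the $y$-jumps maps $\tau_p$ to $\1_{\{p=z\}}$ and maps $t$ to a number in $[0,1]$. A jump of $y_{p,l}$ changes $(\tau,t)$ by $O((1+|y_{p,l}|)/M)$. Only points with $|y|^2=O(M)$ matter, so the second order Taylor terms sum to $O(1/M)$. Therefore this generator maps $\tilde V$ to $\1_Z(z)\chi\,\partial_{\tau_z}V$, up to an error bounded by an absolute constant once $M$ is large. Fix such an $M$.

\emph{Step 4: embedding in $\R^3$.} Number the variables $y_{p,l}$ as $y_1,\dots,y_L$, and let $\iota(y)=h_1\sum_jy_jB^{-j}$. Take the integer $B$ so large that $\iota$ is injective on the set of points within two jumps of the bounded $y$-support of $\tilde V$. Let $\mu$ be $n^3\sigma$ plus atoms of mass $1/2$ at the points $\pm h_1B^{-j}e_2$. Take $h_1$ so small that these atoms have total second moment at most $\eps/4$.

On the atoms belonging to $p\in Z$, set $a(x,h)=1+\eta\vartheta(x_1/h_0-p)$. Here $\vartheta$ is smooth, $0\le\vartheta\le1$, $|\vartheta'|\le10$, $\vartheta=1$ on $[-1/4,1/4]$, and $\vartheta=0$ outside $[-1/2,1/2]$. For all other $h$ set $a=1$. Define
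\[
U(x_1,x_2)=\sum_{z,y}\tilde V(z,y)\,\phi\big(x_1-h_0z,\,x_2-\iota(y)\big),\qquad u(x)=\operatorname{Re}\big(e^{\ii x_3/r}U(x_1,x_2)\big).
\]
Here $0\le\phi\le1$ is smooth, $\phi(0)=1$, and $\phi$ is supported in the disc of radius $\frac14\min\{h_0,h_1B^{-L}\}$ around the origin.

The function $U$ does not depend on $r$, and $\cL u=\operatorname{Re}(e^{\ii x_3/r}\Xi_r(x_1,x_2))$ with $\nabla\Xi_r$ bounded uniformly in $r$. Without the variables $Y_i$, Step 3 and \eqref{eq:res} would give $|\Xi_r|\le2n+C$. The variables $Y_1,Y_2$ change $\Xi_r$ by $o(1)$ as $r\to0$. The variable $Y_3$ changes it by at most $n^3|1-\mathbb Ee^{\ii Y_3/n}|\le n$. Finally, $\delta^4_{\pi re_3}u(0)=16\operatorname{Re}V(0,0)\ge8$. Thus (b) and the bound on the second moment of $\mu$ hold for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\textup{(ii)}]
Apply Lemma~\ref{l:block} inductively along a sequence $n\to\infty$, obtaining $r_n,\mu_n,a_n,u^n$. We can arrange that $nr_n\to0$, that the measures preceding $\mu_n$ have total mass at most $n$, and that those following it have total second moment at most $r_n^2$. Set
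\[
\nu=\sum_n\mu_n,\qquad a=\sum_na_n\frac{d\mu_n}{d\nu},\qquad\frac1{\vp(r)}=\sup_n\,n^2\Big(1\wedge\frac{r_n^2}{r^2}\Big).
\]
Then $a$ is an even coefficient that is $1$-Lipschitz in $x$, and $\vp$ has the stated properties.

For small $r$, the terms with $r>nr_n$ are at most $1$ and do not affect the supremum. So (a) gives \eqref{eq:dyadic} for all coefficients independent of $x$. Since $m_\psi>0$, Lemma~\ref{l:dyadic} shows that \eqref{S} holds uniformly for them.

By (b) and the choice of the sequence, $\|\cL u^n\|+r_n\|\nabla\cL u^n\|\le Cn$. Hence $\|u^n\|+\|\cL u^n\|_{C^\psi}\le Cn/\psi(r_n)$ by \eqref{eq:interp}. On the other hand, $\|u^n\|_{\cC^{\vp\psi}}\ge8/(\vp\psi)(\pi r_n)\ge cn^2/\psi(r_n)$. Thus \eqref{S} fails for $\cL$.
\end{proof}

\end{document}
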